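# Where multistability begins in the Mackey–Glass delayed system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Mackey–Glass model show a single attractor when the production rate $\alpha$ or the delay $\Gamma$ is small, and coexisting attractors elsewhere. We prove that for large $\alpha$, leaving aside a bounded range of delays, the transition occurs at a delay proportional to $\ln\alpha$. For Hill exponents $2<n<3$ we obtain the exact constant, $c_*=(n+1)/(n-1)$. Below this line one periodic orbit attracts an open dense set of initial functions, and at the line two attractors coexist. For $n>3$ the same line marks the first coexistence of a slow and a rapid rhythm, and we prove monostability up to an explicit smaller constant. For $n=4$ the two constants are $11/9$ and $5/3$. The proofs classify the solutions of a piecewise linear limit equation and use no computation.

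## 1 Introduction

The Mackey–Glass (MG) equation describes a blood cell population whose production responds to an earlier state [1]. Its initial condition is a function, and different functions can lead to different attractors at the same parameters [2]. This multistability has been proposed as a way of storing information [3], and has been studied in circuits [4], by numerical continuation [5], and by normal forms near the equilibrium [6]. Tarigo, Stari, Cabeza and Marti [7] mapped it numerically in the $(\alpha,\Gamma)$ plane for $n=4$. They found a single stable solution at low $\alpha$ or $\Gamma$ and frequent coexistence beyond. Sampling initial functions, however, cannot exclude further attractors.

Rigorous results outside the monotone regime mostly concern particular orbits. Periodic orbits have been obtained by computer assistance [8] and for steep feedback [9–11]. Connecting orbits are known for related nonlinearities [12], and chaos was recently proved near the classical parameters [13]. Global descriptions are available when solutions eventually stay where the feedback decreases [14,15]. There a Poincaré–Bendixson theorem holds [16] and typical solutions oscillate slowly [17], although this does not make the stable orbit unique. We know of no earlier theorem that locates the onset of multistability.

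Here we locate it for large $\alpha$. Put

$$p=n-1,\qquad c_1=1+\frac1p-\frac1{p^2},\qquad c_*=1+\frac2p .$$

There are three results.

- **Monostability (Theorem 1).** One periodic orbit has an open dense basin for $\Gamma_0\le\Gamma\le(c_0-\varepsilon)\ln\alpha$. Here $c_0=c_*$ if $2<n<3$, and $c_0=c_1$ if $n\ge3$. This range extends beyond the monotone regime, which ends at $\Gamma\sim(\ln\alpha)/p$.
- **A single rhythm (Theorem 2).** For every $n>2$, typical solutions share one slow rhythm between the end of the monotone regime and $\Gamma\sim c_*\ln\alpha$.
- **Coexistence (Theorem 3).** For $n\ne3$, a slow and a rapid attractor coexist at $\Gamma=c_*\ln\alpha+b$ when the constant $b$ is large.

Several tools have precedents. Reduction of a delay equation to a finite-dimensional map at large gain is used in [18], max-plus equations for limiting profiles in [19], and contracting return maps in [20]. The main new step is a classification of the entire solutions of our limit equation, which gives control over all initial functions.

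Section 2 introduces and solves the limit equation. Section 3 treats the parameters below the threshold, Section 4 proves coexistence, and Section 5 collects final remarks.

## 2 The MG model and its logarithmic limit

### 2.1 Basic properties

In the dimensionless variables of [7], the model is

$$x'(t)=-x(t)+\alpha f(x(t-\Gamma)),\qquad f(x)=\frac{x}{1+x^n}. \tag{1}$$

We fix $n>2$, take $\alpha$ large, and write

$$L=\ln\alpha,\qquad \theta=1-\frac1p,\qquad \ell=1+\frac1p,\qquad g=\ell\theta,\qquad x^*=(\alpha-1)^{1/n}.$$

States are strictly positive continuous functions on $[-\Gamma,0]$. An *attractor* is a nonempty compact invariant set that attracts a neighbourhood uniformly. The equation is *multistable* if it has two disjoint attractors. It is *monostable* if an exponentially stable periodic orbit has a dense basin. In that case every attractor contains this orbit.

Let $q=x'/x$, $w=1+q>0$ and $E(t)=e^tx(t)$, so that $E'=wE$. Let $\nu(t)\in(-p,1)$ be the value of $xf'(x)/f(x)$ at $x(t-\Gamma)$. A variation $\xi$ of $\ln x$ solves $\xi'=w(\nu\xi(t-\Gamma)-\xi)$, and so does $q$. Equivalently,

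$$E(t)\xi(t)=E(t_0)\xi(t_0)+\int_{t_0}^t\nu(\sigma)\xi(\sigma-\Gamma)\,dE(\sigma). \tag{2}$$

Thus $\xi(t)$ is an average of $\xi(t_0)$ and the values $\nu\xi(\sigma-\Gamma)$. In particular, $\sup|\xi|$ grows by at most a factor $p$ per delay.

If $R\ge\alpha$ and $0<\delta\le\min(x^*,\alpha f(R))$, then $\alpha f$ maps $[\delta,R]$ into itself, and (1) preserves these bounds. Hence there is a compact global attractor $\mathcal A$. It consists of the states of *entire* solutions, those defined on $\mathbb R$ with $\ln x$ bounded.

Entire solutions satisfy $\alpha^{-p}\le x\le\alpha$, since $m=\inf x$ obeys $m\ge\alpha\min(f(m),f(\alpha))$. They also satisfy $-1<q\le p$. Indeed, (2) with $t_0=-\infty$ gives $\sup q\le\max(p,\sup\nu\cdot\sup q)$, and $\sup\nu<1$.

Call a solution *regular* if $\alpha^{-2p}\le x\le\alpha^2$ and $-1\le q\le p$, including on its initial segment. These bounds imply $\nu q(t-\Gamma)\le p$. So an initial segment obeying them generates a regular solution whenever $w\le n$ at the starting time.

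**Lemma 1.** *Let $\mathcal U$ be open and $0<t_1<t_2$. Suppose that every state in $\overline{\mathcal U}\cap\mathcal A$ lies in $\mathcal U$ at some later time in $[t_1,t_2]$. Let $\mathcal S(\mathcal U)$ consist of the states of entire solutions that meet $\overline{\mathcal U}$ in every closed time interval of length $t_2$. Then $\mathcal S(\mathcal U)$ attracts every solution whose $\omega$-limit set meets $\overline{\mathcal U}$. If nonempty, it is an attractor.*

*Proof.* By compactness the return property holds on $\overline{\mathcal U}\cap\mathcal N$, for some forward invariant neighbourhood $\mathcal N$ of $\mathcal A$. A solution in $\mathcal N$ that enters $\mathcal U$ therefore returns in every later interval of length $t_2$. The set $\mathcal S(\mathcal U)$ is compact and invariant, and a neighbourhood of it enters $\mathcal U$ within time $2t_2$. Both claims follow. ∎

### 2.2 The limit equation

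We argue along arbitrary sequences with $\alpha,\Gamma\to\infty$ and $\Gamma/L\to c<\infty$, passing freely to subsequences. Uniform statements follow by contradiction.

For regular solutions, the functions $L^{-1}\ln x(Ls)$ converge locally uniformly along subsequences. Their limits, called *profiles*, have slopes in $[-1,p]$. Now $f(x)$ is within a factor $2$ of $\min(x,x^{-p})$. Laplace's principle, applied to the integrated form of (1), therefore gives

$$u(s+c)+s=\max\Big\{u(s_0+c)+s_0,\ \max_{s_0\le\sigma\le s}\,[F(u(\sigma))+\sigma]\Big\}, \tag{3}$$

where $F(u)=1+\min(u,-pu)$. By the method of steps, uniform convergence of the rescaled initial segments implies convergence on bounded later intervals.

An *entire profile* is a bounded solution of (3) on $\mathbb R$, with $s_0=-\infty$ and slopes in $[-1,p]$. Limits of entire solutions, and limits of translates of entire profiles, are entire profiles.

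A time $s$ is *active* if $u(s)=F(u(s-c))$. On compact inactive intervals $w$ is exponentially small. There $E$ is constant up to a factor $1+o(1)$, $q\to-1$, and the weight in (2) tends to zero.

**Lemma 2.** *Let $U$ have slopes in $[-1,p]$ and $U(0)=1$. Put $U^+(s)=\sup_{\sigma\le s}[F(U(\sigma))+\sigma]-s$. Then $U^+(\theta)\le0$. If also $U(-1/p)>0$, then $U^+<0$ immediately to the left of $\theta$.*

*Proof.* The slope bounds give

$$F(U(\sigma))+\sigma\le\begin{cases}1+\sigma,&\sigma\le-1/p,\\ 1-p-(p^2-1)\sigma,&-1/p\le\sigma\le0,\\ \theta+n(\sigma-\theta),&0\le\sigma\le\theta.\end{cases}$$

All three bounds are at most $\theta$. For $\sigma\le0$, the value $\theta$ is attained only if $\sigma=-1/p$ and $U(-1/p)=0$. Otherwise $U^+(s)\le\max(\theta-\delta-s,\ p(s-\theta))$ on $[0,\theta]$ for some $\delta>0$. ∎

Write $X=c-1/p$ and $T=2c+\theta$. The conditions $c<c_*$ and $c<c_1$ become $X<\ell$ and $X<g$.

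**Proposition 3.** *Let $0\le c<c_*$, and let $u$ be an entire profile with $\Sigma=\{u\le0\}\ne\emptyset$.*

*(a) We have $X\ge0$, and $\Sigma$ meets every closed interval of length $T$ to the right of a point of $\Sigma$. If $X>0$ and $s\in\Sigma$, then $u<0$ somewhere in $(s+1,s+X+T)$.*

*(b) If $\Sigma$ is unbounded below, then after a shift $\Sigma\subset\bigcup_k[kT,kT+X]$, and $u$ vanishes at all the endpoints. If $X>0$, then $u<0$ immediately to the left of each $kT+X$.*

*Proof.* Suppose $u(s)=0$. Then $u(s+c)=1$, so the slope bounds give

$$u>0\quad\text{on }(s+X,\ s+X+\ell). \tag{4}$$

Lemma 2 applied to $u(s+c+\cdot)$ gives

$$u(s+T)\le0;\qquad u(s+X)>0\ \Longrightarrow\ u<0\text{ just to the left of }s+T. \tag{5}$$

On $\Sigma$ we have $u(\sigma+c)\ge1+u(\sigma)$, so $\Sigma$ contains no left half-line. Each component thus begins at a zero. By (4), $X\ge0$ and each component has length at most $X$.

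Apply (4) at both ends of each component. Since $X<\ell$, no two points of $\Sigma$ are at a distance in $(X,X+\ell)$. Since $2X<X+\ell$, *being at distance at most $X$ is an equivalence relation on $\Sigma$.* This is where the threshold $c_*$ arises.

Call the equivalence classes clusters, with successive endpoints $l_k\le r_k$. They are at least $X+\ell=T-X$ apart. By (5), both $l_k+T$ and $r_k+T$ lie in $\Sigma$, and hence in the next cluster. Therefore

$$l_{k+1}\le l_k+T,\qquad r_{k+1}\ge r_k+T.$$

If $X>0$, then $u(r_k+X)>0$, so $u<0$ just to the left of $r_k+T$. This proves (a).

For (b), let $l,r$ be the monotone limits of $l_k-kT$ and $r_k-kT$ as $k\to-\infty$. It suffices to show $r-l=X$, since the widths are nondecreasing and at most $X$.

Let $\tilde u$ be a limit of $u(\cdot+kT)$ as $k\to-\infty$. It vanishes at $l$ and is nonnegative outside $[l,r]+T\mathbb Z$. Suppose $r-l<X$. If $\tilde u(l+X)>0$, then (5) makes $\tilde u$ negative just before $l+T$, which is impossible. So $\tilde u(l+X)=0$. By (4), $\tilde u(l+2X)>0$. Now (5) makes $\tilde u$ negative just before $l+X+T$, which is also impossible. ∎

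### 2.3 The distinguished profile

For $X\ge0$, let $J=\lceil X/g\rceil$ and $a_j=\max(X-jg,0)$ for $0\le j\le J$. Define $N$ on $[0,X]$ to vanish at each $a_j$ and, on each *tooth* $(a_j,a_{j-1})$, to fall with slope $-1$ and then rise with slope $p$. A *full* tooth has length $g$, and its bottom is at $a_j+\theta$, with depth $\theta$. Define a $T$-periodic function by

$$u_*(s)=\begin{cases}N(s),&0\le s\le X,\\ p(s-X),&X\le s\le c,\\ 1+N(s-c),&c\le s\le c+X,\\ T-s,&c+X\le s\le T.\end{cases}$$

We call the two copies of the teeth *lower* and *upper*, and we call $kT+(-1,0)$ the *main descent*.

Substitution shows that $u_*$ solves (3). Its active times in a period are the closed rising parts of the lower teeth, the interval $[X,c+X]$, and also $0$ if $X$ is a multiple of $g$. One delay before the rising part of lower tooth $j$, the profile is on the falling part of the preceding upper tooth $j-1$, or on the main descent if $j=1$.

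**Proposition 4.** *In Proposition 3(b), suppose $X\le g$ or $p<2$. Then $u$ is a shift of $u_*$.*

*Proof.* We know that $u=0$ at $kT$ and $kT+X$, and that $u=1$ one delay later. The slope bounds force $u=u_*$ on $kT+[X,c]$ and on $kT+[c+X,T]$. Put

$$A_k(s)=u(kT+s)+s,\qquad B_k(s)=u(kT+c+s)+s-1.$$

Both vanish at $0$ and have slopes in $[0,n]$. With $G_k(\sigma)=n(\sigma-\theta)-pB_k(\sigma)$, equation (3) reads, for $0\le s\le X$,

$$B_k(s)=\max_{0\le\sigma\le s}\min\{A_k(\sigma),\,n\sigma-pA_k(\sigma)\},\qquad A_{k+1}(s)=\max\Big\{0,\max_{0\le\sigma\le s+\theta}G_k(\sigma)\Big\}.$$

We determine $A_k$ from right to left. Assume that, for some $Y\le X$ and all $k$, we have $A_k(Y)=Y$ and $B_k=Y$ on $[Y,Y+\theta]$. This holds for $Y=X$.

If $Y\le g$, the bound $B_k(\sigma)\ge\max(0,Y-n(Y-\sigma))$ gives $G_k\le p(Y-g)\le0$ on $[0,Y]$. Hence $A_k(s)=\max(0,ns-pY)$ on $[0,Y]$, which is a single tooth.

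Now let $Y>g$ and $p<2$. Put $e_{k+1}=\max(0,\max_{[0,Y]}G_k)$. If $e_{k+1}>0$, let $s_{k+1}+\theta$ be a maximizer; otherwise let $s_{k+1}=0$. Then

$$A_k(s)=\max(e_k,\ ns-pY)\quad\text{on }[s_k,Y].$$

Set $\sigma_k=(e_k+pY)/n$ and $m_k=\max(s_k,e_k)\le\sigma_k$. On $[m_k,Y]$ we have $A_k(s)\le s$, so $B_k=A_k$. On that interval $G_k$ has its strict maximum at $\sigma_k$, with value $p(Y-g)-(p-1)e_k$.

On $[0,m_k]$, the slope bound for $B_k$ gives $G_k\le nm_k-e_k-pg$. If $m_k=e_k$, then $nm_k-e_k=pe_k$. Otherwise $nm_k-e_k=pB_{k-1}(s_k+\theta)\le pe_{k-1}$, because $s_k+\theta\le\sigma_{k-1}$. Let $\bar e$ and $\underline e$ be the supremum and infimum of $e_k$ over $k\in\mathbb Z$. Since $\bar e\le Y<\ell=pg/(p-1)$, we obtain

$$G_k\le p(\bar e-g)<\bar e\quad\text{on }[0,m_k].$$

Consequently $\bar e>0$, and

$$\bar e\le p(Y-g)-(p-1)\underline e,\qquad \underline e\ge p(Y-g)-(p-1)\bar e.$$

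As $p-1<1$, this forces $e_k\equiv Y-g$. The maximizer is then $\sigma_k=Y-g+\theta$, so $s_k=Y-g$. Thus $[Y-g,Y]$ is a full tooth, and our assumption holds with $Y-g$ in place of $Y$. Induction determines $A_k$, and then $B_k$. ∎

## 3 The parameter space below the threshold

**Theorem 1.** *Let $c_0=c_*$ for $2<n<3$ and $c_0=c_1$ for $n\ge3$. There is $\Gamma_0$ such that, for every $\varepsilon>0$ and all sufficiently large $\alpha$, equation (1) is monostable whenever*

$$\Gamma_0\le\Gamma\le(c_0-\varepsilon)\ln\alpha.$$

*Every solution converges to $x^*$ or to a periodic orbit. The stable orbit has period $(1+o(1))\min(n\Gamma,\,2\Gamma+\theta\ln\alpha)$ as $\alpha,\Gamma\to\infty$.*

Define a *high phase* as a maximal time interval, longer than $\Gamma$, on which $x>1$.

**Theorem 2.** *Let $n>2$ and $\varepsilon>0$. For all sufficiently large $\alpha$ and*

$$(1/p+\varepsilon)\ln\alpha\le\Gamma\le(c_*-\varepsilon)\ln\alpha,$$

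*there is an attractor $\mathcal S$ with open dense basin. On every solution in $\mathcal S$, high phases recur forever, and consecutive ones begin $2\Gamma+\theta\ln\alpha+o(\ln\alpha)$ apart. In particular, every attractor contains a solution with this rhythm.*

### 3.1 A stable periodic orbit

If $c\ge1/p$, put $\lambda=L$. If $c<1/p$, put $\lambda=p\Gamma$. In both cases we rescale by

$$u(s)=\lambda^{-1}\big[\ln x(\lambda s)-(L-\lambda)/n\big].$$

In the second case the rescaled delay is $1/p$. The function $F$ becomes $\min(L/\lambda+u,\,1-pu)$, which agrees with $F$ for $u\ge0$. That case is therefore covered by $u_*$ with $X=0$, and we use these values in this subsection.

Let $\mathcal B_\varepsilon$ be the set of states whose rescaled segments, ending at $s=-1/2$, have slopes in $[-1,p]$, lie within $\varepsilon$ of $u_*$, and end at the value $1/2$. This set is closed and convex in the variable $\ln x$. The time $-1/2$ is inactive, so for small $\varepsilon$ these states generate regular solutions.

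**Proposition 5.** *Suppose $0\le X<g$, or $p<2$ and $X\ge0$. There is $\varepsilon>0$ such that, far enough along the sequence, $\mathcal B_\varepsilon$ is attracted to one exponentially stable periodic orbit. This orbit has profile $u_*$ and period $\lambda(T+o(1))$.*

*Proof.* Let $\Pi$ follow a solution through $k_0$ cycles, to the next crossing of the level $1/2$ on the main descent. The crossing is transversal because $q\to-1$ there.

We show that, for a suitable fixed $k_0$, $\|D\Pi\|\le1/2$ on $\mathcal B_\varepsilon$ for small $\varepsilon$ and large indices. This suffices. The centre of $\mathcal B_\varepsilon$ is moved by $o(1)$ and the slope bounds are preserved, so $\Pi$ is a contraction of $\mathcal B_\varepsilon$ into itself. Its fixed point is within $o(1)$ of the centre. By uniqueness, it is also fixed by the return after one cycle.

By the sequence argument we may let $\varepsilon\to0$, so the solutions have profile $u_*$. Take a variation with $|\xi|\le1$ initially. Its image under $D\Pi$ is the final segment of $\xi-(\xi/q)(t_{\rm ret})\,q$, where $t_{\rm ret}$ is the return time. This is unchanged when a multiple of $q$ is added to $\xi$. Subtract a bounded multiple of $q$ so that $\xi$ vanishes at $s=T-1/2$. It now suffices to make $\xi$ small on the final segment.

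If $X<g$, the inactive descent $T+(-1,pX/n)$ is longer than the delay. So $\xi\to0$ on a whole delay interval, and hence on any bounded later interval.

Now let $X\ge g$ and $p<2$. In cycle $k$, let $\eta_j^k$ be the constant limit of $\xi$ on the falling part of lower tooth $j$. Let $\eta_0^k$ be its limit on the main descent, so $\eta_0^1=0$. Put

$$\beta_1^k=-p\eta_0^k,\qquad \beta_j^k=-p\eta_{j-1}^{k-1}\quad(j\ge2).$$

We apply (2) simultaneously to $\xi$ and $q$, in four steps.

*Step 1: from a lower tooth to the upper tooth.* For a time on upper tooth $j$, the delayed time $\sigma$ has weight proportional to $e^\sigma f(x(\sigma))$. This weight is at most $E(\sigma)$. It is asymptotic to $E(\sigma)$ on the falling part of the lower tooth, where $E$ is asymptotically constant.

Rescaled times within $\delta$ of $a_j$ therefore carry a fraction $O(\delta)$ of the weight. Earlier times carry an exponentially small fraction, since $f\le1$. Inside the lower tooth $x\to0$, so the corresponding factor $\nu$ tends to $1$.

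Thus on the upper tooth, $\xi$ and $q$ are, up to $o(1)$, the same average of their values on the preceding part of the lower tooth. In particular, $\xi\to\eta_j^k$ and $q\to-1$ on the falling part of the upper tooth.

*Step 2: across a tooth.* On the rising part of lower tooth $j$ we have $\nu\to-p$. By Step 1, $\nu\xi(t-\Gamma)\to\beta_j^k$ and $\nu q(t-\Gamma)\to p$ there. Define $\mu,\mu'$ by $\mu-\mu'=\eta_j^k$ and $\mu+p\mu'=\beta_j^k$. Starting (2) on the falling part gives

$$\xi-\mu-\mu'q\to0 \tag{6}$$

locally uniformly on the lower tooth. By Step 1, (6) also holds on the upper tooth.

*Step 3: the next cycle.* Evaluate (2) on the falling part of lower tooth $j$ in cycle $k+1$. Start just before the active time $a_j$ if $j<J$, and on the main descent if $j=J$. All remaining weight concentrates at $a_j$. If this weight does not vanish, the tooth is full. The delayed times then lie at the bottom of upper tooth $j$, where $\nu\to-p$ and (6) holds.

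Let $\kappa\in[0,1]$ be the limit of this weight. It equals $1$ for $j<J$. Since $q\to-1$ at the final time, and also at the starting time when $j=J$, the integral of $\nu q$ in the average tends to $-\kappa$. The integral of $\nu\xi$ therefore tends to $-\kappa(p\mu+\mu')$. Hence

$$\eta_j^{k+1}=(1-\kappa)\eta_0^{k+1}-\kappa\big[(p-1)\eta_j^k+\beta_j^k\big]. \tag{7}$$

*Step 4: the main descent.* The next main descent starts one delay after the time $kT+X$. Near that time $\xi\to\beta_1^k=-p\eta_0^k$. Thus $\eta_0^k=0$ for all $k\ge1$.

The recursion (7) is triangular in $j$, with diagonal coefficients of modulus at most $p-1<1$. So $\eta_j^k$ and $\beta_j^k$ decay geometrically in $k$, with constants depending only on $p$ and $c$.

Finally, every active time in $kT+[-1/2,\,c-1/4]$ is one delay after a point of the main descent or of an open upper tooth. By (2) and (6), the limiting supremum of $|\xi|$ on this interval also decays geometrically. The interval is longer than the delay, so a large $k_0$ gives the required bound. ∎

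### 3.2 Solutions that stay in the monotone range

On $[1,\infty)$ we have $f'<0$. For solutions that remain there we use two published results.

- [16, Theorems 2.1 and 7.1]. An $\omega$-limit set is either one periodic orbit, or consists of solutions tending to $x^*$ in both time directions. The map $\varphi\mapsto(\varphi(0),\varphi(-\Gamma))$ is injective on it. A nonconstant periodic solution has one maximum and one minimum per minimal period.
- [21, Theorem 5.1]. For $y'=-y-\beta(t)y(t-\Gamma)$ with $\beta$ continuous, positive and periodic, the Floquet multipliers ordered by modulus satisfy $|\Lambda_2|>|\Lambda_3|$. Nonzero real solutions in the generalized eigenspace of $\Lambda_1,\Lambda_2$ have lap number one. Their zeros are thus simple and more than $\Gamma$ apart.

**Lemma 6.** *Suppose that along the sequence there are nonconstant periodic solutions with $x>L$ and no Floquet multiplier outside the unit circle. Then $c\le1/p$, and in the scaling of Section 3.1 their profile is $u_*$ with $X=0$.*

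*Proof.* The multiplier $1$ must be $\Lambda_1$ or $\Lambda_2$. Hence consecutive extrema of $x$ are more than $\Gamma$ apart. Put $d=\ln(x/x^*)$, with its maximum at $t=0$, and let $m=-\min d$. Then

$$1+d'=\exp\big(-d-\bar p(t)\,d(t-\Gamma)\big),\qquad p-O(L^{-n})\le\bar p\le p. \tag{8}$$

Evaluation at the extrema shows that $m$, $\max d$ and $a=\max|d|$ are comparable.

*The amplitude is unbounded.* Suppose $a$ is bounded. Then $|d'|\le Ca$, and integration of the logarithm of (8) over a period gives

$$(p-1-o(1))\int|d|\le C\int|d'|\le4Ca.$$

Let $D_j$ be limits of $d(t-j\Gamma)/a$, for $j=0,1,2$. Each is Lipschitz and integrable, and changes monotonicity at most once. So each tends to zero at infinity and has one sign.

Let $Y_j$ be the corresponding limits of $|x(t-j\Gamma)/x^*-1|/a$. The integrated equation shows that the $D_j$ are nonzero with alternating signs. It also gives, for some $p'>1$ and all small $h$,

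$$Y_j(t)\ge p'\int_0^\infty e^{-r}\min(Y_{j+1}(t-r),h)\,dr,\qquad j=0,1.$$

Thus $W_j(h)=\int\min(Y_j/h,1)$ satisfies $W_j(p'h)\ge W_{j+1}(h)$.

By monotonicity and the integral bound, any point where $d/a\ge\delta$ is within $C/\delta$ of a maximum. So $D_2$ is a translate of $D_0$, and $W_0(p'^2h)\ge W_0(h)$. But $W_0$ is strictly decreasing, because $Y_0$ takes arbitrarily small positive values. This contradiction shows that $m\to\infty$.

*Identification of the profile.* By (8) and the slope bounds, $\max d=pm+O(1)$. Let $U,U^+$ be limits of

$$\frac{d(nms)+m}{nm},\qquad\frac{d(\Gamma+nms)+m}{nm}.$$

They take values in $[0,1]$, have $U(0)=1$, and are related as in Lemma 2. Since $U^+\ge0$, that lemma gives $U(-1/p)=0$. Hence $U^+(-1/p)=1$.

Let $c'=\lim\Gamma/(nm)\in[0,\infty]$. Suppose $c'>1/p$. As $d$ decreases on $[0,\Gamma]$, the equality $U^+(-1/p)=1$ forces $U(\delta)=1$ for small $\delta>0$. Lemma 2 then gives $U(\delta-1/p)=0$, whereas the slope bound gives $U(\delta-1/p)\ge p\delta$.

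So $c'\le1/p$, and $U^+=U(\cdot+c')$. Now $1=U(c'-1/p)\le pc'$, which gives $c'=1/p$. Thus $nm\sim p\Gamma$. Since $m\le L/n$, we have $c\le1/p$ and $nm\sim\lambda$. Finally, $U$ is a periodic entire profile with a zero, so Proposition 4 identifies it. ∎

**Lemma 7.** *For large $\alpha$ and $\Gamma$, a solution whose $\omega$-limit set lies in $\{x>L\}$ converges to $x^*$ or to a periodic orbit. The initial states that converge to $x^*$, or to a periodic orbit with a multiplier outside the unit circle, form a meagre set.*

*Proof.* For the first claim, we exclude a nonconstant solution $y$ in the limit set that tends to $x^*$ at both ends. Near $x^*$, the function $Z=e^t(y-x^*)$ satisfies $Z'=-\beta(t)e^\Gamma Z(t-\Gamma)$ with $\beta\ge1$. If $Z$ kept one sign on a half-line, $|Z|$ would decrease, and integration over one delay would contradict $\Gamma e^\Gamma>1$.

Hence the injective planar curve $(y(t),y(t-\Gamma))$ crosses the ray $\{(x^*,v):v<x^*\}$ infinitely often in both time directions. It always crosses from left to right. By the Jordan curve theorem, the crossing points form a monotone sequence. They cannot tend to $(x^*,x^*)$ at both ends.

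For the second claim, note that $x^*$ is linearly unstable for large $\Gamma$, because $\nu\to-p<-1$ there. Each orbit in question therefore has a local centre-stable manifold of finite positive codimension, for a Poincaré map or the time-$\Gamma$ map [22, Appendix II]. Every solution that stays near the orbit meets this manifold. By separability, countably many such manifolds suffice.

Let $\mathcal G$ be the set of initial states for which $f'(x(t))\ne0$ almost everywhere. It is a $G_\delta$, since the measure of the zero set on a bounded interval is upper semicontinuous in the state. It contains all nonconstant positive polynomials. Indeed, their solutions are piecewise analytic, and constancy on an interval would propagate back to the initial segment. So $\mathcal G$ is residual.

At a point of $\mathcal G$, the linearized solution operator has dense range. This follows step by step, because multiplication by the delayed coefficient has dense range in $L^1$. The map to each section is consequently transverse to the corresponding centre-stable manifold. Its local preimage has positive codimension and is nowhere dense. Countably many such preimages cover the exceptional points of $\mathcal G$. ∎

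### 3.3 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Take a sequence with $0\le c<c_0$, and let $\gamma$ be the orbit from Proposition 5.

For large indices, every state of $\mathcal A$ with $\varphi(0)\le L$ is attracted to $\gamma$. Otherwise, a sequence of counterexamples gives an entire profile with $u(0)\le0$. By Proposition 3(a), $c\ge1/p$, and every limit of forward translates of $u$ has $\Sigma$ unbounded below. By Proposition 4, these limits are shifts of $u_*$. The solutions therefore enter $\mathcal B_\varepsilon$, a contradiction.

The basin of $\gamma$ is open, so it contains every solution whose $\omega$-limit set meets $\{\varphi(0)\le L\}$. By Lemma 7, every other solution converges to $x^*$ or to a periodic orbit in $\{x>L\}$. If that orbit has no multiplier outside the unit circle, Lemma 6 shows that it meets $\mathcal B_\varepsilon$, so it is $\gamma$. The remaining initial states form a meagre set, and the basin of $\gamma$ is dense.

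The period is given by Proposition 5. The constant $\Gamma_0$ can be chosen independently of $\varepsilon$, because it matters only when $\Gamma\le c_0L/2$. ∎

*Proof of Theorem 2.* Here $0<X<\ell$ and $X+T<10$. Put $\mathcal U=\{\varphi(0)<L\}$. By Proposition 3(a), for large $\alpha$ every state in $\overline{\mathcal U}\cap\mathcal A$ reaches $x<1$ at a time in $[L,10L]$. Let $\mathcal S=\mathcal S(\mathcal U)$.

By Lemmas 1, 6 and 7, $\mathcal S$ attracts a residual set. Hence it is an attractor with open dense basin. Proposition 3(b) applies to every profile of solutions in $\mathcal S$. Such a profile is positive on $(kT+X,(k+1)T)$, which has length $c+1$, and is negative just before $kT+X$. Since $X<c$, there is exactly one high phase per cycle, and it begins at $(kT+X)L+o(L)$. ∎

## 4 Onset of the multistability

**Theorem 3.** *Let $n>2$, $n\ne3$. There is $b_0$ such that, for each $b\ge b_0$ and all sufficiently large $\alpha$, equation (1) with*

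$$\Gamma=c_*\ln\alpha+b$$

*has two disjoint attractors. Solutions on the first have recurrent high phases. Solutions on the second have none: they fall below $1$ at intervals of $\ell\ln\alpha+O(1)$.*

At $c=c_*$ we have $T=3\ell$, so the second rhythm is three times faster than that of Theorem 2. Throughout this section, put

$$\rho=(\alpha/n)^{1/p}e^{-\Gamma},\qquad H(z)=\int_{\mathbb R}e^sf(ze^{-s}+e^{ps})\,ds,\qquad H_0=H(0).$$

We have $f'(0)=1$ and $|f'(x)|\le C\min(1,x^{-n})$. It follows that $H'(z)=(1+o(1))\ln(1/z)$ as $z\downarrow0$.

### 4.1 The rapid attractor

Let $\kappa=n^{-2/p}e^{-b}$, and consider the recursion

$$z_{j+2}=\frac{\kappa H(z_j)}{z_jz_{j+1}}. \tag{9}$$

For large $b$ it has a small constant solution $z^*$. The characteristic equation there is $\Lambda^2+\Lambda+1-k=0$, where $k=z^*H'(z^*)/H(z^*)$ is small and positive. Its roots satisfy $|\Lambda|^2=1-k<1$. Choose a small neighbourhood $\mathcal O$ of $(z^*,z^*)$ whose closure is mapped into $\mathcal O$ by $(z_j,z_{j+1})\mapsto(z_{j+1},z_{j+2})$.

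Let $u_r$ be the sawtooth with slopes $-1$ and $p$, zeros at $j\ell$, and maxima equal to $1$. It solves (3) with $c=c_*$, and its descents $(j\ell-1,j\ell)$ are inactive. Start solutions at $t_0=-\theta L/2$, and put

$$A_j=E((j\ell-\tfrac12)L),\qquad z_j=\rho A_j/A_{j-1}.$$

Let $\mathcal U_r$ be the open set of states with $|\ln x(t)-Lu_r(t/L)|<\sqrt L$ on the initial segment and with $(z_2,z_3)\in\mathcal O$.

Consider a regular solution starting in $\overline{\mathcal U_r}$. Its profile is $u_r$. Fix $j\ge2$ and a small $\delta>0$. In the window $|t/L-j\ell|\le\delta$, the delayed time lies inside the preceding descent. Thus $x(t-\Gamma)=(1+o(1))A_{j-1}e^{\Gamma-t}$, and integration of (1) gives

$$x(t)=(1+o(1))(A_je^{-t}+B_je^{pt}),\qquad B_j=(\rho/A_{j-1})^p. \tag{10}$$

Note that $z_j=A_jB_j^{1/p}$. Up to an exponentially small relative error, $A_{j+2}$ equals $\alpha e^\Gamma\int e^tf(x(t))\,dt$ over this window. The logarithmic derivative of $f$ is bounded, so (10) yields

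$$A_{j+2}=(1+o(1))\,\alpha e^\Gamma A_jH(z_j)/z_j.$$

Since $\rho^2\alpha e^\Gamma=\kappa$, the $z_j$ satisfy (9) up to factors $1+o(1)$. For any fixed range of $j\ge3$, the pairs $(z_j,z_{j+1})$ therefore stay in a compact subset of $\mathcal O$.

It remains to recover the closeness to the sawtooth. The times $t_j=\ln A_j$ are spaced by $\ell L+O(1)$, and $\ln x(t_j)=O(1)$. By (1) and the slope bounds, $x(t_j+\Gamma)\ge\alpha/C$. Also $t_j+\Gamma=t_{j+1}+L/p+O(1)$. The slope bounds now force $\ln x$ to lie within $O(1)$ of the sawtooth on $[t_3,t_6]$.

Hence the state at $t_6-\theta L/2$ lies in $\mathcal U_r$, with new pair $(1+o(1))(z_8,z_9)$. This is the return property of Lemma 1, for all regular solutions.

To see that $\mathcal U_r$ contains a regular state, take

$$x(t)=\min(A_{-1}e^{-t}+B_{-1}e^{pt},\ e^{-t}),\qquad A_{-1}=\rho/z^*,\quad B_{-1}=(z^*/A_{-1})^p$$

on the initial segment. The preceding calculation then applies from $j=-1$, with $A_0=1$ and $z_{-1}=z_0=z^*$. So $(z_2,z_3)\to(z^*,z^*)$. The $\omega$-limit set of this solution meets $\overline{\mathcal U_r}$, and $\mathcal S(\mathcal U_r)$ is an attractor.

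By (10), each minimum is $O((z^*)^{p/n})$, which is below $1$ for large $b$. The minima are $\ell L+O(1)<\Gamma$ apart, so there are no high phases.

### 4.2 The slow attractor

For $p<2$, Proposition 5 applies at $c=c_*$. It gives a stable orbit with high phases.

For $p>2$ we construct a trapping set. Put $\chi=(2H_0)^{-1}\int_{-\infty}^0e^sf(e^{ps})\,ds$. Let $K$ be large, depending on $b$, and define $\mathcal U_s$ by

$$\tfrac12H_0<\alpha^{-1/2}\varphi(0)<2H_0,\qquad \varphi(-L/2)>\chi\alpha^{1/2}\varphi(0),\qquad \varphi(-\Gamma)>K(\alpha/n)^{1/p}\varphi(0). \tag{11}$$

This set contains the regular state $H_0\min(\alpha^{1/2}e^{-t},\alpha)$. Below, constants $C$ may depend on $n$ and $b$, but not on $K$ or $\alpha$.

Take a regular solution starting in $\overline{\mathcal U_s}$. Choose its starting time $t_0=-L/2+O(1)$ so that $E(t_0)=1$. Since $0\le E'/E\le n$, conditions (11) give

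$$E(t)\ge\max\big(K\rho,\ C^{-1}\min(1,e^{n(t+L)})\big),\qquad t\ge t_0-\Gamma. \tag{12}$$

On the initial segment this implies $x\ge K^{p/n}/C>1$.

**Upper bounds.** From $f(x)\le x^{-p}$ we have $E'(t)\le n\rho^pe^{nt}E(t-\Gamma)^{-p}$. Insert (12) and integrate, using $\rho^2e^{n(\Gamma-L)}=n^{-2/p}e^{(p-1)b}$ and $p>2$. The result is

$$E(t)\le1+K^{-p}e^{nt}\quad(t\ge t_0),\qquad E(t_0+\Gamma)\le z/\rho,\quad z=CK^{1-p}. \tag{13}$$

Fix $\delta>0$ with $\delta<1/2-1/p$ and $pn\delta<1$. By (13), $E=1+o(1)$ on $[t_0,-\delta L]$. Put $t_1=-\ln\rho$ and $\tau=t-t_1$. Integrating (1) gives

$$x(t)=(1+o(1))e^{p\tau}+O(ze^{-\tau}),\qquad t_0\le t\le\Gamma-\delta L.$$

From there until $\tau=L/2$, the bound $q\ge-1$ keeps $e^\tau f(x)$ exponentially small.

Let $I(t)=\int_{t_0}^te^\sigma f(x(\sigma))\,d\sigma$. Using $|f'(x)|\le C\min(1,x^{-n})$, we find

$$\begin{aligned}\rho I(t_1)&=2\chi H_0+O(z\ln z^{-1})+o(1),\\ h:=\rho I(t_1+L/2)&=H_0+O(z\ln z^{-1})+o(1).\end{aligned}$$

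Moreover $E(t+\Gamma)=\alpha e^\Gamma(I(t)+o(1))$.

Consider the state at time $\Gamma+t_1+L/2$. For large $K$, these formulas give the first two conditions in (11). Since $t_1+L/2-\Gamma\ge\delta L$, the third holds if $I(\delta L)\ge Kh+1$. Now $Kh=KH_0+O(K^{2-p}\ln K)+o(1)$. It is therefore enough to prove

$$I(\delta L)\ge KH_0+\tfrac12\ln K-C. \tag{14}$$

**Proof of (14).** Write $x=e^{-t}+R$. By (13), $0\le R\le(e^t/K)^p$. We also have $R'/R\le p+o(1)$ for $t\ge0$. This follows from

$$R(t)=\alpha\int_{t_0}^te^{\sigma-t}f(x(\sigma-\Gamma))\,d\sigma\qquad\text{and}\qquad(\ln f(x))'\le p.$$

Choose $v_1>0$ with $f'\ge1/2$ on $[0,2v_1]$, and put $C_1=p/v_1$. For $e^t\ge C_1$,

$$e^tf(x)\ge(e^t-C_1)f(R)+\tfrac12\mathbf 1_{\{R\le v_1\}}. \tag{15}$$

When $R\le v_1$, this follows from the bound on $f'$. Otherwise it follows from $f(x)\ge f(R)(1+e^{-t}/R)^{-p}$. The last term in (15) contributes at least $\frac12\ln K-C$ to $I(\delta L)$.

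Choose $M$ with $\int_M^\infty v^{1/p-1}f(v)\,dv<1/K$. If $R<M$ throughout $[0,\delta L]$, then $e^tf(x)$ is bounded below there. Thus $I(\delta L)\to\infty$, and (14) holds.

Otherwise $R$ rises through every level $v\in((C_1/K)^p,M)$, at a time with $e^t\ge Kv^{1/p}$. The first term in (15) then contributes at least

$$\frac1{p+o(1)}\int_{(C_1/K)^p}^M(Kv^{1/p}-C_1)f(v)\,\frac{dv}v\ \ge\ KH_0-C,$$

because $H_0=p^{-1}\int_0^\infty v^{1/p-1}f(v)\,dv$. This proves (14).

The return property thus holds for all regular solutions starting in $\overline{\mathcal U_s}$. By Lemma 1, $\mathcal S(\mathcal U_s)$ is an attractor. Its solutions have recurrent high phases, so it is disjoint from $\mathcal S(\mathcal U_r)$. This completes the proof of Theorem 3. ∎

## 5 Conclusion

Let $\Gamma_{\rm ms}(\alpha)$ be the infimum of the delays $\Gamma\ge\Gamma_0$ at which (1) is multistable. Theorems 1 and 3 give

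$$\lim_{\alpha\to\infty}\frac{\Gamma_{\rm ms}(\alpha)}{\ln\alpha}=\frac{n+1}{n-1}\qquad(2<n<3).$$

For $n>3$, every limit point of this ratio lies in $[c_1,c_*]$. For the exponent $n=4$ used in [7], this interval is $[11/9,\,5/3]$. The upper end is sharp for the coexistence of a slow and a rapid rhythm: beyond the monotone regime and below that line, Theorem 2 leaves no room for a rapid attractor.

Some questions remain open.

- For $n>3$ we have not decided whether several attractors with the same slow rhythm occur between $c_1$ and $c_*$.
- Coexistence for $n=3$ and uniqueness for $\Gamma<\Gamma_0$ are not covered.
- We do not claim multistability for every delay above the threshold.
- The lower bounds on $\alpha$ and $\Gamma$ come from compactness and are not explicit, so the theorems do not certify individual points in the diagrams of [7].
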